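# Central Limit Theorems for Persistent Betti Numbers of Mixing Point Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Central limit theorems for persistent Betti numbers are known for Poisson processes and for Gibbs processes with subcritical interaction. We prove that in the plane they hold for every stationary point process that has finite moments and satisfies a polynomial strong mixing condition. The mixing exponent is optimal, and there is no restriction on the radii or on the size of the features. The theorem covers Čech, Vietoris-Rips, $\ell_p$-Vietoris-Rips and magnitude homology. The method also applies to the zeros of the Gaussian entire function. It replaces add one stabilization by a superadditivity property of the cycles that cross an interface. We also show that the dimension matters. The underlying variance bound fails for every $d\ge3$, and for $d\ge4$ the central limit theorem fails for a lattice-stationary process whose mixing coefficients vanish.

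## 1. Introduction

Persistent homology and its relatives, such as magnitude homology, turn a point pattern into numerical invariants. To use these invariants in statistics, one needs to know how they fluctuate when the pattern is random.

The law of large numbers for persistent Betti numbers holds for all stationary ergodic point processes with finite moments [YSA17, HST18]. The central limit theorem is known for far fewer processes. It was proved for homogeneous Poisson processes in the same papers, for inhomogeneous Poisson and binomial processes in [Tr19, KP25], and for Gibbs processes with subcritical interaction range in [HOS25]. Recently, Tada [Ta26] extended the Poisson and Gibbs results to a large class of homology theories by homological algebra.

These proofs use more than weak dependence. They need to resample the process in a small region while leaving most of it unchanged, as in [PY01]. The limit theory for general weakly dependent processes does not need this, but it requires the functional to be local or to stabilize quickly [BYY19, PDL19]; see also [BYY26, CXY26]. Betti numbers are sensitive to percolation, and no such rate is available for them at general radii. For this reason, [BCHS20, GM26] count only features of bounded size, and the functional limit theorem of [KH22] is restricted to cylinders.

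In this paper, we ask whether mixing alone implies the central limit theorem.

Let $\mathcal F(\mathbb R^d)$ be the poset of finite subsets of $\mathbb R^d$. Following [Ta26], we model a homology theory by a functor $\mathcal A$ from $\mathcal F(\mathbb R^d)$ to $\mathbb R$-indexed chain complexes. For $r\le s$, put
$$\beta_q^{r,s}(\mathcal A)(F):=\operatorname{rank}\bigl(H_q(\mathcal A(F)(r))\to H_q(\mathcal A(F)(s))\bigr).$$
We work with *locally generated* functors (Definition 2.1), which include all the examples of [Ta26, Section 6].

For $\sigma$-algebras $\mathcal G,\mathcal G'$, let $\alpha(\mathcal G,\mathcal G')$ be the supremum of $|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|$ over $E\in\mathcal G$ and $E'\in\mathcal G'$. For a point process $X$ and integers $m,\ell\ge1$, set
$$\alpha_X(m,\ell):=\alpha\bigl(\sigma(X\cap[0,m)^d),\ \sigma(X\setminus[-\ell,m+\ell)^d)\bigr).$$
We consider two conditions.

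- **(S)** The law of $X$ is invariant under $\mathbb Z^d$, and $\#(X\cap[0,1)^d)$ has moments of all orders.
- **(M)** There are $C_0,\varepsilon>0$ such that $\alpha_X(m,\ell)\le C_0\,m^d\ell^{-d-\varepsilon}$ whenever $\ell\ge m$.

Let $\Lambda_n:=[-n^{1/d}/2,n^{1/d}/2)^d$. Our main result is the following.

**Theorem 1.1.** *Let $d=2$, let $\mathcal A$ be locally generated, and let $X$ satisfy (S) and (M). Fix $q\in\mathbb N$ and $r\le s$, and put $\beta_n:=\beta_q^{r,s}(\mathcal A)(X\cap\Lambda_n)$. Then there is $\sigma^2\in[0,\infty)$ such that*
$$\frac{\operatorname{Var}\beta_n}{n}\to\sigma^2\qquad\text{and}\qquad\frac{\beta_n-\mathbb E\beta_n}{\sqrt n}\xrightarrow{d}\mathcal N(0,\sigma^2).$$
*Moreover, $\operatorname{Var}\beta_n\le Cn$, where $C$ depends on $X$ only through $C_0$, $\varepsilon$ and bounds for the moments in (S).*

The proof only needs the complex, rather than the point process, to be mixing. This allows us to treat the Gaussian zeros, for which local $U$-statistics were studied in [BYY19].

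**Theorem 1.2.** *Let $X$ be the zero set of $f(\zeta)=\sum_{k\ge0}\xi_k\zeta^k/\sqrt{k!}$, where the $\xi_k$ are independent standard complex Gaussian variables. Then both limits in Theorem 1.1 hold for the Čech and Vietoris-Rips filtrations, for all $q$ and all $0\le r\le s$.*

In higher dimensions, no decay of $\alpha_X$ gives the same conclusions.

**Theorem 1.3.** *Let $d\ge3$. There are $r>0$ and $\mathbb Z^d$-stationary point processes $X^b$, $0<b<1$, with a uniformly bounded number of points per unit cube and with $\alpha_{X^b}(m,\ell)=0$ for all $m,\ell\ge1$, such that the following holds. Let $\beta_n^b$ be the zeroth Betti number of the Vietoris-Rips complex of $X^b\cap\Lambda_n$ at scale $r$, and let $n^{1/d}\to\infty$ through even integers.*

1. *We have $\sup_b\liminf_n n^{-1}\operatorname{Var}\beta_n^b=\infty$.*
2. *If $d\ge4$ and $b=1/2$, then $n^{-1}\operatorname{Var}\beta^b_n\to\infty$, and $(\beta_n^b-c_n)/\sqrt n$ is not tight for any constants $c_n$.*

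We point out some features and limitations of these results.

- Theorem 1.1 assumes no subcriticality, insertion tolerance or correlation inequality.
- Condition (M) cannot be relaxed to $\varepsilon=0$, even for the number of points (Remark 6.2).
- As in [Ta26], the limiting variance may vanish. This happens for $X=\mathbb Z^2$, and we do not study when it is positive.
- We do not know whether a single process satisfying (S) and (M) violates the central limit theorem when $d=3$, or whether the examples can be made invariant under all translations.

The idea of the proof is as follows. We approximate the functional by contributions of dyadic squares and of adjacent pairs of squares, in the manner of the Bethe approximation in statistical mechanics. The correction from one scale to the next is nonnegative, and its mean is controlled by the increment of a bounded monotone sequence. In the plane, this mean also controls the variance added at that scale, and the resulting series telescopes. Controlling fluctuations by the mean defect of additivity is a familiar idea in stochastic homogenization [AS16]. For Poisson processes, approximation by blocks is used in [Tr19].

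**Notation.** Coefficients lie in a fixed field. We write $F_A:=F\cap A$. A *cell* is a set $Q_u:=u+[0,1)^d$ with $u\in\mathbb Z^d$. A *lattice square* is a square $B=u+[0,m)^2$ that is a union of cells, and we put $B^{+\ell}:=u+[-\ell,m+\ell)^2$. The value of $C$ may change from line to line.

## 2. Algebraic preliminaries

This section introduces the functors that we use and derives the two inequalities on which the proofs rest.

### 2.1. Locally generated functors

For an integer $\tau\ge1$, a set $\sigma\subset\mathbb R^d$ is *$\tau$-small* if $1\le\#\sigma\le\tau$ and $\operatorname{diam}\sigma\le\tau$.

A *complex on $F$* means either a simplicial complex with vertices in $F$, or a simplicial subset of the simplicial set of all tuples in $F$. We fix one of the two conventions and write $C_*$ for oriented or normalized chains, respectively. All chain groups are regarded as subspaces of those of the full complex on $\mathbb R^d$. The chain groups of complexes on disjoint sets have zero intersection.

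**Definition 2.1.** A functor $\mathcal A$ is *locally generated* if
$$\mathcal A(F)(t)=C_*(K(F,t))/C_*(K'(F,t)),$$
with structure maps induced by inclusions, where $K'(F,t)\subseteq K(F,t)$ are complexes on $F$ with the following properties.

1. They increase with $F$ and $t$, and they commute with translations.
2. Membership of a simplex depends measurably on the points of $F$.
3. For all $j$ and $t$, there is $\tau$ such that, for every $F$, each $j$-simplex of $K(F,t)$ lies in $K(\sigma,t)$ for some $\tau$-small $\sigma\subseteq F$. The same holds for $K'$.

**Example 2.2.** For the filtrations of [HST18], which include the Čech and Vietoris-Rips filtrations, take $K'=\emptyset$ and let $\sigma$ be the vertex set of the simplex. The same choice works for Euclidean $\ell_p$-Vietoris-Rips simplicial sets. For the $\ell_p$-Vietoris-Rips simplicial set of a geometric graph, add to $\sigma$ one shortest path between each two vertices of the simplex. Pairs of these simplicial sets give the relative theories of [Ta26], and in particular magnitude homology of geometric graphs.

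### 2.2. Interface functionals

For a functional $z\colon\mathcal F(\mathbb R^d)\to\mathbb R$ and disjoint finite sets $F,G$, put
$$I(F:G):=z(F\cup G)-z(F)-z(G).$$

**Definition 2.3.** A measurable translation invariant functional $z$ with $z(\emptyset)=0$ is an *interface functional* if the following hold for some $\tau$ and $c$.

- **(I1)** $0\le I(F:G)\le c\cdot\#\{\tau\text{-small }\sigma\subseteq F\cup G\text{ meeting both }F\text{ and }G\}$.
- **(I2)** $I(F:G)\ge I(F_1:G_1)+I(F_2:G_2)$ for disjoint $F_1,F_2\subseteq F$ and disjoint $G_1,G_2\subseteq G$.

Condition (I2) implies that $I$ is increasing in both arguments, and it extends by induction to any number of pairs. By (I1), $|z(F)|$ is bounded by a polynomial in $\#F$. Interface functionals form a convex cone.

**Proposition 2.4.** *If $\mathcal A$ is locally generated, then $\beta_q^{r,s}(\mathcal A)$ is a difference of two interface functionals.*

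*Proof.* Write $K_t=K(F,t)$ and $K'_t=K'(F,t)$, and set
$$Z:=\{x\in C_q(K_r)\mid\partial x\in C_{q-1}(K'_r)\},\qquad U_1:=\partial C_{q+1}(K_s)+C_q(K'_s).$$
Then $\beta_q^{r,s}(\mathcal A)(F)=\dim(Z+U_1)-\dim U_1$. Define also
$$U_2:=\partial C_q(K_r)+C_{q-1}(K'_r),$$
$$U_3:=\{(x+y,\ \partial x+x')\mid x\in C_q(K_r),\ y\in U_1,\ x'\in C_{q-1}(K'_r)\}.$$
The second projection maps $U_3$ onto $U_2$ with kernel $(Z+U_1)\oplus0$. Hence
$$\beta_q^{r,s}(\mathcal A)=\dim U_3-\dim U_2-\dim U_1.$$

Let $U$ be one of $U_1,U_2,U_3$, viewed as a function of $F$. For a suitable $\tau$, the space $U(F)$ is the sum of the $U(\sigma)$ over $\tau$-small $\sigma\subseteq F$, and these have bounded dimension. Put
$$P(F):=\bigoplus_{\sigma\subseteq F\ \tau\text{-small}}U(\sigma),\qquad N(F):=\operatorname{Ker}\bigl(P(F)\to U(F)\bigr).$$
Since $\dim U=\dim P-\dim N$, it remains to show that $\dim N$ and $\dim P$ are interface functionals.

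Let $F,G$ be disjoint. Let $\pi$ be the projection of $P(F\cup G)$ onto the summands indexed by sets that meet both $F$ and $G$. Its kernel is $P(F)\oplus P(G)$. Since $U(F)\cap U(G)=0$, we have $N(F\cup G)\cap\operatorname{Ker}\pi=N(F)\oplus N(G)$. Thus, for $z=\dim N$,
$$I(F:G)=\dim\pi\bigl(N(F\cup G)\bigr).$$
This proves (I1). In the situation of (I2), the spaces $\pi(N(F_i\cup G_i))$ are subspaces of $\pi(N(F\cup G))$ of dimension $I(F_i:G_i)$. They are supported on disjoint sets of summands, which proves (I2). The same argument applies with $P$ in place of $N$. ∎

## 3. Dyadic approximation of interface functionals

From now until Section 7, we take $d=2$. This section is deterministic. We fix an interface functional $z$ and a locally finite set $X$, and $F$ denotes a finite subset of $X$.

Let $\mathcal D_j$ be the partition of the plane into the squares $2^jv+[0,2^j)^2$, $v\in\mathbb Z^2$. Define
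$$z_j(F):=\sum_{Q\in\mathcal D_j}z(F_Q)+\sum_{\{Q,Q'\}}I(F_Q:F_{Q'}),\qquad R_j:=z-z_j,$$
where the second sum runs over pairs in $\mathcal D_j$ with a common side. If $F$ lies in one square of $\mathcal D_j$, then $R_j(F)=0$.

Suppose that two rectangles $A,A'$, both unions of squares of $\mathcal D_j$, have a common side of length $2^{j+1}$. Let $(A_1,A_1')$ and $(A_2,A_2')$ be the two pairs of squares of $\mathcal D_j$ that face each other across this side. By (I2),
$$\delta(A,A'):=I(F_A:F_{A'})-I(F_{A_1}:F_{A_1'})-I(F_{A_2}:F_{A_2'})\ge0.$$
For $B\in\mathcal D_{j+1}$, let $B^{\rm lo},B^{\rm up}$ be its lower and upper halves, and let $B^{\to},B^{\uparrow}$ be its right and upper neighbors. Put
$$\Delta_B(F):=\delta(B^{\rm lo},B^{\rm up})+\delta(B,B^{\to})+\delta(B,B^{\uparrow}).$$
This quantity vanishes when $F_B=\emptyset$.

We also need weights. Put $\omega_u:=c\,(\#(X\cap Q_u^{+\tau}))^\tau$. For a lattice square $Q$, let $\omega(Q)$ be the sum of $\omega_u$ over the cells of $Q$ at distance at most $\tau$ from $Q^c$. Then $\omega(Q)$ is at least $c$ times the number of $\tau$-small subsets of $X$ that meet both $Q$ and $Q^c$. For a finite union $U$ of squares of $\mathcal D_{j+1}$, put
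$$\Omega_j(U):=4\sum_{Q\in\mathcal D_j\cup\mathcal D_{j+1},\ Q\subseteq U}\omega(Q).$$

**Lemma 3.1.** *Put $G_j:=R_j+R_{j+1}$.*

1. *We have $R_j(F)-R_{j+1}(F)=\sum_{B\in\mathcal D_{j+1}}\Delta_B(F)$, and $0\le\Delta_B(F)\le\Omega_j(B)$.*
2. *For every finite union $U$ of squares of $\mathcal D_{j+1}$, we have $|G_j(F)-G_j(F\setminus U)|\le\Omega_j(U)$.*

*Proof.* We first prove (1). Cut $B$ into $B^{\rm lo}$ and $B^{\rm up}$, and cut each half into two squares. This expresses $z(F_B)$ as the sum of the four square terms of $z_j(F)$ inside $B$, the four pair terms of $z_j(F)$ inside $B$, and $\delta(B^{\rm lo},B^{\rm up})$. For adjacent $B,B'\in\mathcal D_{j+1}$, the term $I(F_B:F_{B'})$ is the sum of $\delta(B,B')$ and the two pair terms of $z_j(F)$ along their common side. Summation gives the identity. The upper bound follows from (I1).

We next prove (2). For $Q\in\mathcal D_j$, the definitions give
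$$R_j(F)-R_j(F\setminus Q)=I(F_Q:F\setminus Q)-\sum_{Q'\text{ adjacent to }Q}I(F_Q:F_{Q'}).$$
By (I1), the absolute value is at most $4\omega(Q)$. Remove the squares of $U$ one at a time, and do the same for $R_{j+1}$. ∎

Thus deleting a square of $\mathcal D_j$ changes $R_j$ by an amount of the order of its perimeter, not of its area.

## 4. Variance bounds for the remainder

In this section, we show that the remainder $R_k$ has small variance when $k$ is large.

### 4.1. Probabilistic preliminaries

Fix two interface functionals $z,z'$ with common constants $\tau,c$, and a point process $X$ satisfying (S). A *window* is a square $[a,a+L)^2$ or the whole plane. For a window $W$ and a union of cells $U$, let $\mathcal G_W(U)$ be the $\sigma$-algebra generated by
$$\#X_A,\qquad z(X_{A\cap W}),\qquad z'(X_{A\cap W}),$$
where $A$ runs over the finite unions of cells in $U$. We assume the following consequence of (M).

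- **(M′)** For every window $W$, every lattice square $B$ of side $m$ and every integer $\ell\ge m$,
$$\alpha\bigl(\mathcal G_W(B),\mathcal G_W(\mathbb R^2\setminus B^{+\ell})\bigr)\le C_0m^2\ell^{-2-\varepsilon}.$$

Choose $p$ so large that $\theta:=1-2/p$ satisfies $\theta(2+\varepsilon)>2$. Davydov's inequality [Da68] states that, for $\mathcal G$-measurable $Y$ and $\mathcal G'$-measurable $Y'$,
$$|\operatorname{Cov}(Y,Y')|\le12\,\alpha(\mathcal G,\mathcal G')^\theta\,\|Y\|_p\|Y'\|_p.\tag{4.1}$$
In particular, the stationary field $(\omega_u)$ has absolutely summable covariances. Constants $C$ in this section depend only on $\tau,c,C_0,\varepsilon$ and bounds for the moments in (S).

For $L\ge1$, we choose an integer translate $W=W_L=[a,a+L)^2$ of $[-L/2,L/2)^2$. Let $j_0$ be the least integer with $2^{j_0}\ge\sqrt L$, and take $0\le a<2^{j_0}$. For large $L$, we require in addition that $a$ and $a+L$ be at distance at least $2^{j_0}/10$ from $2^{j_0}\mathbb Z$. This is possible, since each requirement excludes at most $2^{j_0}/5+1$ of the $2^{j_0}$ choices. Finally, take $j_1$ with $W\subseteq[0,2^{j_1})^2$ and $2^{j_1}\le6L$.

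The goal of this section is the following.

**Theorem 4.1.** *For all $k\ge0$ and $L\ge1$, we have $\operatorname{Var}R_k(X_{W_L})\le CL^2$. Moreover,*
$$\lim_{k\to\infty}\limsup_{L\to\infty}L^{-2}\operatorname{Var}R_k(X_{W_L})=0.$$

### 4.2. Means and covariances at one scale

Put $D_j:=\sum_{B\in\mathcal D_{j+1}}\Delta_B(X_W)$. For $e\in\{e_1,e_2\}$ and $Q=[0,2^j)^2$, set
$$\gamma_j^e:=2^{-j}\,\mathbb E\,I(X_Q:X_{Q+2^je}),\qquad\gamma_j:=\gamma_j^{e_1}+\gamma_j^{e_2}.$$
By (I2) and stationarity, $\gamma_j^e$ is nondecreasing in $j$. By (I1), it is at most $2^{-j}\mathbb E\,\omega(Q)\le C$. We denote the limits by $\gamma^e_\infty$ and $\gamma_\infty$.

**Lemma 4.2.**

1. *For $0\le j<j_1$, we have $2^j\mathbb ED_j\le CL^2(\gamma_{j+1}-\gamma_j)+CL2^j$.*
2. *As $L\to\infty$, we have $\max_{j_0\le j<j_1}2^j\mathbb ED_j=o(L^2)$.*

*Proof.* We first prove (1). Call $B\in\mathcal D_{j+1}$ *interior* if $B\cup B^\to\cup B^\uparrow\subseteq W$. Each of the three pairs in the definition of $\Delta_B$ is contained in a pair of adjacent lattice squares of side $2^{j+1}$. For interior $B$, monotonicity of $I$ and stationarity therefore give
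$$\mathbb E\Delta_B(X_W)\le3\cdot2^{j+1}(\gamma_{j+1}-\gamma_j).$$
At most $CL^24^{-j}$ squares $B$ meet $W$, and at most $CL2^{-j}$ of these are not interior. For the latter, use $\mathbb E\Delta_B(X_W)\le\mathbb E\,\Omega_j(B)\le C2^j$.

We next prove (2). Let $A,A'$ be half-open rectangles with a common side of length $w$, which lies on a lattice line with normal $e$. We claim that
$$\mathbb E\,I(X_A:X_{A'})=(\gamma^e_\infty+o(1))\,w\tag{4.2}$$
uniformly as the shortest side of the two rectangles tends to infinity.

For fixed $i$, the pair $(A,A')$ eventually contains at least $w2^{-i}-2$ disjoint pairs of adjacent lattice squares of side $2^i$. By (I2), the mean is then at least $\gamma_i^e(w-2^{i+1})$. In the other direction, fix $(A,A')$ and let $i$ be large. A pair of adjacent lattice squares of side $2^i$ contains $\lfloor2^i/(w+2)\rfloor$ disjoint integer translates of $(A,A')$. Applying (I2) and letting $i\to\infty$, we find that the mean is at most $\gamma_\infty^e(w+2)$. This proves (4.2).

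Now let $j\ge j_0$, and consider a term $\delta(A,A')$ of $D_j$. It vanishes unless both $A$ and $A'$ meet $W$. In that case, the common side of $A\cap W$ and $A'\cap W$ is the union of the common sides of the nonempty pairs $(A_i\cap W,A_i'\cap W)$. By the choice of $W$, all these rectangles have sides of length at least $\sqrt L/10$. The main terms in (4.2) cancel, so $\mathbb E\,\delta(A,A')=o(2^j)$ uniformly. There are at most $CL^24^{-j}$ such terms. ∎

The next lemma bounds a covariance by a first moment. It uses the nonnegativity of $\Delta_B$.

**Lemma 4.3.** *Put $\eta:=\min\{\varepsilon\theta,1/2\}$. For $B\in\mathcal D_{j+1}$,*
$$\bigl|\operatorname{Cov}\bigl(\Delta_B(X_W),G_j(X_W)\bigr)\bigr|\le C2^j\,\mathbb E\Delta_B(X_W)+C2^{(2-\eta)j}.$$

*Proof.* Write $m=2^{j+1}$, $\Delta=\Delta_B(X_W)$ and $U_i=B^{+im}$. Then $\Delta$ is $\mathcal G_W(U_1)$-measurable, and $\|\Delta\|_p\le Cm$ by Lemma 3.1(1). Since $G_j(\emptyset)=0$, we have a finite decomposition $G_j(X_W)=T+\sum_{i\ge4}T_i$, where
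$$T:=G_j(X_W)-G_j(X_W\setminus U_4),\qquad T_i:=G_j(X_W\setminus U_i)-G_j(X_W\setminus U_{i+1}).$$

The variable $T_i$ is $\mathcal G_W(\mathbb R^2\setminus U_i)$-measurable, and $\|T_i\|_p\le Cim$ by Lemma 3.1(2). The square $U_1$ has side $3m$, and $U_i=U_1^{+(i-1)m}$. Hence (M′) and (4.1) give
$$\sum_{i\ge4}|\operatorname{Cov}(\Delta,T_i)|\le C\sum_{i\ge4}\bigl(m^{-\varepsilon}i^{-2-\varepsilon}\bigr)^\theta\,im^2\le Cm^{2-\varepsilon\theta}.$$

By Lemma 3.1(2), we also have $|T|\le\Omega:=\Omega_j(U_4)$. This is a linear combination of at most $Cm$ of the variables $\omega_u$, with bounded coefficients. Thus $\mathbb E\,\Omega\le Cm$ and $\operatorname{Var}\Omega\le Cm$. Since $\Delta\ge0$,
$$|\operatorname{Cov}(\Delta,T)|\le\mathbb E[\Delta\Omega]+\mathbb E\Delta\,\mathbb E\,\Omega\le2\,\mathbb E\Delta\,\mathbb E\,\Omega+\|\Delta\|_2\sqrt{\operatorname{Var}\Omega}\le Cm\,\mathbb E\Delta+Cm^{3/2}.$$
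The two estimates prove the lemma. ∎

*Proof of Theorem 4.1.* By Lemma 3.1(1),
$$\operatorname{Var}R_j(X_W)-\operatorname{Var}R_{j+1}(X_W)=\operatorname{Cov}\bigl(D_j,G_j(X_W)\bigr).$$
We have $R_j(X_W)=0$ for $j\ge j_1$. Summing Lemma 4.3 over the squares that meet $W$, and then over $j$, we obtain
$$\operatorname{Var}R_k(X_W)\le C\sum_{k\le j<j_1}\bigl(2^j\,\mathbb ED_j+L^22^{-\eta j}\bigr).$$
By Lemma 4.2(1), the right-hand side is at most $CL^2$.

Now fix $h\ge1$. For large $L$, we have $j_1-h\ge j_0$. Apply Lemma 4.2(1) to the terms with $j<j_1-h$, and Lemma 4.2(2) to the remaining $h$ terms. This gives
$$\limsup_{L\to\infty}L^{-2}\operatorname{Var}R_k(X_{W_L})\le C\bigl(\gamma_\infty-\gamma_k+2^{-h}+2^{-\eta k}\bigr).$$
Let $h\to\infty$, and then $k\to\infty$. ∎

## 5. Central limit theorems for interface functionals

We now prove the limit theorem from which Theorems 1.1 and 1.2 follow.

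**Theorem 5.1.** *Let $H=z-z'$ be a difference of interface functionals, and assume (S) and (M′). Then $\operatorname{Var}H(X_{\Lambda_n})\le Cn$, where $C$ depends on $X$ only through $C_0$, $\varepsilon$ and bounds for the moments in (S). Moreover, there is $\sigma^2\in[0,\infty)$ such that*
$$n^{-1}\operatorname{Var}H(X_{\Lambda_n})\to\sigma^2\qquad\text{and}\qquad n^{-1/2}\bigl(H(X_{\Lambda_n})-\mathbb EH(X_{\Lambda_n})\bigr)\xrightarrow{d}\mathcal N(0,\sigma^2).$$

We use a standard central limit theorem for mixing fields. For completeness we include the proof, which follows the arguments of Bolthausen [Bo82] and Dedecker [De98].

**Lemma 5.2.** *Let $(Y_v)_{v\in\mathbb Z^2}$ be a centered stationary field with moments of all orders. Suppose that*
$$\alpha\bigl(\sigma(Y_v:|v|_\infty\le h),\ \sigma(Y_v:|v|_\infty>l)\bigr)\le C_hl^{-2-\varepsilon}$$
*for all $h\ge0$ and $l\ge1$. Let $\Gamma\subset\mathbb Z^2$ be a rectangle whose sides both tend to infinity, and put $N=\#\Gamma$ and $S=N^{-1/2}\sum_{v\in\Gamma}Y_v$. Then $\operatorname{Var}S\to\varsigma^2:=\sum_v\mathbb E[Y_0Y_v]$ and $S\xrightarrow{d}\mathcal N(0,\varsigma^2)$.*

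*Proof.* The covariances are absolutely summable by (4.1), so the variance converges. Let $S_{v,l}$ be the part of $S$ indexed by sites within $\ell^\infty$-distance $l$ of $v$. For fixed $h$ and bounded $t$,
$$\mathbb E[Y_ve^{\mathrm itS}]=\mathbb E\bigl[Y_ve^{\mathrm itS}(1-e^{-\mathrm itS_{v,h}})\bigr]+\sum_{l\ge h}\mathbb E\bigl[Y_v\bigl(e^{\mathrm it(S-S_{v,l})}-e^{\mathrm it(S-S_{v,l+1})}\bigr)\bigr].$$
The first term equals $\mathrm it\,\mathbb E[Y_vS_{v,h}e^{\mathrm itS}]+O_h(N^{-1})$. By (4.1), the series is at most $CN^{-1/2}\sum_{l\ge h}l^{1-\theta(2+\varepsilon)}$ in absolute value. Again by (4.1), the variable $N^{-1/2}\sum_{v\in\Gamma}Y_vS_{v,h}$ has variance $O_h(N^{-1})$. Its mean tends to $\sum_{|v|_\infty\le h}\mathbb E[Y_0Y_v]$.

Sum the display over $v\in\Gamma$ and divide by $\sqrt N$. Letting $\Gamma$ grow and then $h\to\infty$, we find that $\varphi(t):=\mathbb Ee^{\mathrm itS}$ satisfies $\varphi'(t)+\varsigma^2t\varphi(t)\to0$ locally uniformly. Hence $\varphi(t)\to e^{-\varsigma^2t^2/2}$. ∎

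*Proof of Theorem 5.1.* Put $L=\sqrt n$. By stationarity, we may replace $\Lambda_n$ by $W=W_L$. Fix $k$, and put $H_k:=z_k-z'_k$. Then $H_k(F)=\sum_{Q\in\mathcal D_k}h_Q(F)$, where $h_Q$ collects the terms belonging to $Q$ and to the pairs $\{Q,Q^\to\}$ and $\{Q,Q^\uparrow\}$.

By (M′) and (4.1), a sum of any $N$ of the variables $h_Q(X_W)$ has variance at most $C_kN$. Taking $k=0$ and applying Theorem 4.1 to $z$ and $z'$ proves the variance bound.

For interior $Q$, we have $h_Q(X_W)=h_Q(X)$. The other $O(L)$ squares that meet $W$ contribute a sum of variance $O_k(L)$. The centered field $(h_Q(X)-\mathbb Eh_Q(X))_{Q\in\mathcal D_k}$ satisfies the assumptions of Lemma 5.2, by (M′) for the window $\mathbb R^2$. Hence the variance of $L^{-1}(H_k(X_W)-\mathbb EH_k(X_W))$ tends to some $\sigma_k^2$, and its law tends to $\mathcal N(0,\sigma_k^2)$.

By Theorem 4.1,
$$\epsilon_k:=\limsup_{L\to\infty}L^{-1}\sqrt{\operatorname{Var}\bigl(H(X_W)-H_k(X_W)\bigr)}\longrightarrow0\qquad(k\to\infty).$$
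Every limit point of $L^{-1}\sqrt{\operatorname{Var}H(X_W)}$ lies within $\epsilon_k$ of $\sigma_k$. So this sequence has a limit $\sigma$, and $\sigma_k\to\sigma$. The characteristic functions of the two centered and rescaled variables differ at $t$ by at most $|t|\epsilon_k+o(1)$. This proves the convergence in distribution. ∎

## 6. Applications to persistent Betti numbers

In this section, we apply Theorem 5.1, first to mixing processes and then to Gaussian zeros.

### 6.1. Mixing point processes

*Proof of Theorem 1.1.* Condition (M) implies (M′), because $\mathcal G_W(U)\subseteq\sigma(X_U)$. Now combine Proposition 2.4 with Theorem 5.1. ∎

For example, (M) holds for a Cox process whenever the same bound holds for its driving measure, by conditional independence. It holds for Gibbs processes with exponential weak spatial mixing, whether or not the interaction range is subcritical. By [PDL19, Section 4.1], it also holds for determinantal processes with a Hermitian kernel bounded by $C(1+|x-y|)^{-2-\varepsilon}$.

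**Corollary 6.1.** *Assume (S) and (M), with $d=2$.*

1. *Any finite family of persistent Betti numbers of locally generated functors is jointly asymptotically normal.*
2. *For the Čech and Vietoris-Rips filtrations, the conclusions of Theorem 1.1 hold for $\int\beta_q^{r,s}\,\mu(dr,ds)$, where $\mu$ is any finite signed measure on $\{0\le r\le s\le T\}$.*

*Proof.* Differences of interface functionals form a vector space, so (1) follows from the Cramér-Wold device. In (2), the constants $\tau,c$ of Proposition 2.4 can be chosen independently of $(r,s)$. Conditions (I1) and (I2) are then preserved by integration against a finite positive measure. ∎

Part (2) includes the total lifetime $\int_0^T\beta_q^{t,t}\,dt$ of all features up to time $T$.

**Remark 6.2.** Theorem 1.1 is false for $\varepsilon=0$. Take a Poisson process of discs with intensity $dx\,\rho^{-5}d\rho$ on centers $x$ and radii $\rho\ge1$. Let $X$ be the Cox process whose intensity at a point is the number of discs covering it. Then (S) holds. For $\ell\ge m$, some disc meets both $[0,m)^2$ and the complement of $[-\ell,m+\ell)^2$ with probability at most $C\ell^{-2}$, so $\alpha_X(m,\ell)\le C\ell^{-2}$. The covariance of the intensity at distance $t$ is of order $t^{-2}$. Hence the variance of $\beta_0^{0,0}=\#X_{\Lambda_n}$ is of order $n\log n$.

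### 6.2. Zeros of the Gaussian entire function

Identify $\mathbb R^2$ with $\mathbb C$. For an entire function $g$, put $T_ug(\zeta):=g(\zeta+u)e^{-\zeta\bar u-|u|^2/2}$. Comparing covariances shows that $T_uf$ has the law of $f$, so the zero set $X$ is stationary. Its correlation functions of every order are bounded on compact sets [NS12]. In particular, (S) holds. We verify (M′) by a version of the almost independence argument of [NSV08].

*Proof of Theorem 1.2.* Let $z,z'$ be given by Proposition 2.4. Their values at $F$ depend only on which subsets of $F$ are $\tau$-small, and which of these are simplices at times $r$ and $s$. These are finitely many *threshold conditions* $\kappa(\sigma)\le a$. Here $2\le\#\sigma\le\tau$, $a>0$, and $\kappa$ is the diameter or the smallest enclosing radius.

Let $B$ be a lattice square of side $m\le\ell$. We may assume that $\ell$ is large. Represent $f$ by a complex white noise $\Xi$:
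$$f(\zeta)=\pi^{-1/2}\int_{\mathbb C}e^{\zeta\bar w-|w|^2/2}\,\Xi(dw).$$
Write $f=f_1+f_2$, where $f_1$ is the integral over $B^{+\ell/2}$. Then $f_1$ and $f_2$ are independent entire functions. Let $(U,g)$ be either $(B,f_2)$ or $(\mathbb C\setminus B^{+\ell},f_1)$. We claim that, outside an event of probability $C\ell^2e^{-\ell/2}$, the generators of $\mathcal G_W(U)$ take the same values for the zeros of $f$ and for those of $f-g$. By the independence of $f_1$ and $f_2$, the claim implies (M′), and Theorem 5.1 applies.

For a cell $Q_u\subseteq U$, let $t_u\ge\ell/2$ be its distance from the domain of integration of $g$, and put $\eta_u:=e^{-t_u}$. Let $D$ be the disc $\{|\zeta|\le\tau+4\}$. Call $u$ *good* if the following hold.

- (a) $|T_uf|+|(T_uf)'|\ge\eta_u$ on $D$.
- (b) $|T_ug|+|(T_ug)'|\le\eta_u^2/8$ on $D$.
- (c) No zero of $f$ in $u+D$ lies within $\eta_u$ of $\partial W$ or of a cell boundary. No set $\sigma$ of these zeros satisfies $|\kappa(\sigma)-a|\le\eta_u$ for one of the threshold conditions.

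We show that each condition fails with probability at most $C\eta_u$.

For (a), we may replace $T_uf$ by $f$. Let $D'$ be a larger concentric disc. The supremum of $|f'|+|f''|$ on $D'$ exceeds $\eta_u^{-1/2}$ with probability at most $C\eta_u$. If it does not, and (a) fails, then $|f|+|f'|<2\eta_u$ on a disc of area $\pi\eta_u^3$ inside $D'$. The vector $(f(\zeta),f'(\zeta))$ has a density on $\mathbb C^2$ that is bounded uniformly in $\zeta\in D'$. So the set $\{|f|+|f'|<2\eta_u\}\cap D'$ has expected area at most $C\eta_u^4$, and Markov's inequality gives the bound.

For (b), let $\zeta$ be at distance $t$ from the domain of integration of $g$. Then
$$e^{-|\zeta|^2}\,\mathbb E|g(\zeta)|^2\le\pi^{-1}\int_{|w|\ge t}e^{-|w|^2}dw=e^{-t^2}.$$
By Cauchy's estimates, the supremum of $|T_ug|+|(T_ug)'|$ on $D$ has second moment at most $Ce^{-t_u^2/2}$. Apply Chebyshev's inequality.

For (c), note that $\kappa$ is translation invariant and homogeneous of degree one. Hence the volume of $\{(x_2,\dots,x_i):\kappa(\{0,x_2,\dots,x_i\})\le t\}$ is a constant multiple of $t^{2(i-1)}$. The excluded tuples therefore have Lebesgue measure at most $C\eta_u$, and the bound on the correlation functions applies.

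Since $\sum_u\eta_u\le C\ell^2e^{-\ell/2}$, it remains to consider the event that all cells of $U$ are good. By (a) and (b), the derivative of $T_u(f-tg)$, $0\le t\le1$, has modulus at least $\eta_u/2$ at each zero in $D$. These zeros are therefore simple and move with speed at most $\eta_u/4$ as $t$ varies. A trajectory that starts or ends within distance $\tau$ of $Q_u$ stays in $u+D$. By (c), following the trajectories gives a bijection between the zeros of $f$ and of $f-g$ in $U$ that preserves cells, membership in $W$ and the threshold conditions. This proves the claim. ∎

## 7. Counterexamples in higher dimensions

In this section, we prove Theorem 1.3. The process traces a double cover of a random family of loops. A loop has one or two lifts, according to a parity that can be read only from the whole loop. We correlate the parities of loops that no box can separate.

### 7.1. Construction

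Join each $u\in\mathbb Z^d$ to $u+e_2$ and to $u+e_1+e_3+\dots+e_d$. The components of this graph are called *sheets*. The first two coordinates identify each sheet with the square lattice.

At each site, independently, place a diagonal *mirror* in its sheet, of slope $1$ with probability $b$ and of slope $-1$ otherwise. The two incident edges on each side of the mirror form a *turn*. Following the turns decomposes the edges into loops and bi-infinite paths.

The mirrors of a sheet form a bond percolation on a rotated square lattice, together with its dual. Edges of slope $1$ are open with probability $b$, and edges of slope $-1$ with probability $1-b$. The outer boundary of each finite open cluster is a loop.

For a loop $\lambda$, let $\operatorname{box}(\lambda)$ be the smallest axis-parallel box in $\mathbb R^d$ containing its sites. The *depth* of $\lambda$ is the largest integer $\rho$ such that $x+[-\rho,\rho]^d\subseteq\operatorname{box}(\lambda)$ for some site $x$ of $\lambda$. Let $x(\lambda)$ be the lexicographically first such site. On a sheet, coordinates $3,\dots,d$ differ from the first by constants, so the depth can be computed from the first two coordinates.

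For $(u,k)\in\mathbb Z^d\times\mathbb N$, take independent uniform labels $\xi_{u,k}\in[0,1]$ and independent fair bits $\chi_{u,k}$. If $\lambda$ has depth in $[2^{k+1},2^{k+2})$, its *leader* is the pair $(u,k)$ that minimizes $\xi_{u,k}$ over $u\in x(\lambda)+[-2^k,2^k]^d$.

Now give each turn a *twist* in $\mathbb Z/2$. The *parity* of a loop is the sum of its twists. Given the mirrors, labels and bits, the twists are independent and uniform, except that each loop with a leader $(u,k)$ is conditioned to have parity $\chi_{u,k}$. The *state* of a site consists of its mirror and its two twists. The field of states is stationary.

**Lemma 7.1.** *Let $B\subset\mathbb Z^d$ be a box, and let $O$ be the set of sites at $\ell^\infty$-distance at least $2$ from $B$. Then the states in $B$ are independent of the states in $O$.*

*Proof.* Condition on the mirrors. Edges have $\ell^\infty$-length one, so a loop contained in neither $B$ nor $O$ has a turn outside $B\cup O$. Its twists in $B\cup O$ are then independent and uniform, whatever its parity. Hence only the parities of loops contained in $B$ or in $O$ matter.

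Suppose that loops $\lambda\subseteq B$ and $\lambda'\subseteq O$ consult a common label $\xi_{u,k}$ when choosing their leaders. Then $|x(\lambda)-x(\lambda')|_\infty\le2^{k+1}$, so $x(\lambda')\in\operatorname{box}(\lambda)$. This gives $x(\lambda')\in B$, which is impossible. The two families of loops thus use disjoint sets of labels and bits.

It follows that the twists in $B$ and in $O$ are conditionally independent. Their conditional laws depend only on the mirrors in $B$ and in $O$, respectively. These two sets of mirrors are independent. ∎

We next turn the states into points. Take the ball of radius $1/4$ at the center of each cell. For each edge, join the boundaries of the two corresponding balls by two nearby parallel segments, numbered $0$ and $1$. Choose these segments periodically and pairwise disjoint. For a turn with twist $t$, join segment $i$ of one edge to segment $i+t$ of the other by a polygonal arc inside the ball. Since $d\ge3$, the four arcs in a ball can be taken disjoint. We fix one such picture for each of the eight states.

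Choose $r>0$ smaller than the distance between any two disjoint segments or arcs that can occur together. Replace each segment and arc by a fixed finite subset that contains its endpoints and has gaps of length at most $r$. This defines $X^b$. The set $X^b\cap Q_u$ is a function of the state of $u$, so Lemma 7.1 gives $\alpha_{X^b}(m,\ell)=0$ for all $m,\ell\ge1$.

### 7.2. Fluctuations of the zeroth Betti number

*Proof of Theorem 1.3.* When $n^{1/d}$ is even, $\Lambda_n$ is a union of cells. A loop with all its cells in $\Lambda_n$ contributes two components if its parity is $0$, and one otherwise. The number of all remaining components does not depend on the twists.

Group the loops in $\Lambda_n$ by their leaders, with each leaderless loop in its own group, and let $N_g$ be the size of group $g$. Given the mirrors and the labels $\xi$, the variable $\beta_n^b$ equals a constant minus $\sum_gN_g\chi_g$, where the $\chi_g$ are independent fair bits. Its conditional variance is $V_n:=\frac14\sum_gN_g^2$.

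Fix a large integer $h$. If $(u,k)$ is a leader, then it has the smallest label in one of the $2^d$ cubes of side $2^k$ with a corner at $u$. This has probability at most $2^d2^{-kd}$. By the law of large numbers, the loops in $\Lambda_n$ of depth in $[h,20h]$ have at most $Ch^{-d}n$ leaders, with probability tending to one. If there are at least $\nu n$ such loops, then by the Cauchy-Schwarz inequality they contribute at least
$$c\,\nu^2h^dn\tag{7.1}$$
to $V_n$. Here and below, $c>0$ does not depend on $h$. Contributions of disjoint families of loops can be added.

We first prove (1). Take $b=1-1/h$. A given vertex of the rotated lattice is the left end of a cluster that is a straight path of $k$ edges of slope $1$ with probability $(1-b)^2b^{3k+2}$. For $4h\le k\le8h$, this is at least $ch^{-2}$, and the boundary loop has depth $k/2+O(1)$. Summing over $k$ and using the law of large numbers, we may take $\nu=c/h$ in (7.1). Hence $\liminf_nn^{-1}\operatorname{Var}\beta_n^b\ge ch^{d-2}$, which is unbounded in $h$.

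We next prove (2). For $b=1/2$, each sheet carries critical bond percolation. Use the coordinates $\bigl((x_1+x_2)/2,(x_1-x_2)/2\bigr)$ of the rotated lattice. Consider the event that an open path crosses $[0,20h]\times[-h,h]$ in the long direction, and a dual circuit surrounds this rectangle inside $[-h,21h]\times[-2h,2h]$. By the Russo-Seymour-Welsh theorem, crossing probabilities of rectangles of fixed aspect ratio are bounded below [Gr99, Section 11.7]. Harris's inequality and independence then show that this event has probability at least $c$.

On this event, the outer boundary of the crossing cluster is a loop in the larger rectangle, and it spans the smaller one lengthwise. Up to errors $O(1)$, both $x_1$ and $x_2$ take values below $2h$ and above $18h$ on this loop, and it has a site with $x_1,x_2\in[8h,12h]$. Its depth thus lies in $[h,20h]$.

Using disjoint translates of the event in all sheets, we may take $\nu=ch^{-2}$. By (7.1), these loops contribute at least $ch^{d-4}n$ to $V_n$, with probability tending to one. For $d\ge4$, we add the contributions of arbitrarily many disjoint ranges $[h,20h]$ and conclude that $V_n/n\to\infty$ in probability. In particular, $n^{-1}\operatorname{Var}\beta_n^b\to\infty$.

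Finally, $S:=\sum_gN_g(\chi_g-\frac12)$ is conditionally symmetric, with conditional fourth moment at most $3V_n^2$. By the Paley-Zygmund inequality, each of the events $\pm S\ge\sqrt{V_n/2}$ has conditional probability at least $1/24$. Hence
$$\mathbb P\bigl(|\beta_n^b-c_n|\ge\sqrt{V_n/2}\bigr)\ge1/24$$
for any constants $c_n$. This rules out tightness. ∎
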